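\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem*{claim}{Claim}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}

\title{Eigenvalues of majorized Hermitian matrices by minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short direct proof of Fulton's description of the possible eigenvalues of Hermitian matrices $A$, $B$, $C$ with $C\le A+B$. We minimize the norm of the positive part of $C-A-B$. If the minimum is not zero, the first and second derivative tests produce a violated inequality whose Littlewood--Richardson coefficient is one. The proof covers any number of summands, and real, complex and quaternionic matrices. Klyachko's theorem on $C=A+B$ is not assumed, and comes out as a special case.
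\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of A.~Klyachko \cite{Kly}, the eigenvalues $\alpha$, $\beta$, $\gamma$ of Hermitian $n$ by $n$ matrices with $C=A+B$ are cut out by the trace identity and finitely many inequalities coming from Schubert calculus. The saturation theorem of A.~Knutson and T.~Tao \cite{KT} identifies these with the inequalities predicted by A.~Horn \cite{Ho}, and P.~Belkale \cite{Be} found that only those of multiplicity one are needed. See \cite{Fsurvey} for a survey.

S.~Friedland \cite{Fr} considered the relation $C\le A+B$, which means that $A+B-C$ is positive semidefinite. His answer involved additional inequalities, which W.~Fulton \cite{Fmaj} then proved to be unnecessary. To state the result, we list eigenvalues in weakly decreasing order and put $[n]=\{1,\dots,n\}$. To a subset $I=\{i_1<\dots<i_r\}$ of $[n]$ we attach the partition $\lambda(I)=(i_r-r,\dots,i_1-1)$. The inequalities in question are
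\[
\sum_{i=1}^n\gamma_i\le\sum_{i=1}^n\alpha_i+\sum_{i=1}^n\beta_i
\tag{$\dagger$}
\]
and, for subsets $I$, $J$, $K$ of $[n]$ of a common cardinality $r$, $1\le r<n$,
\[
\sum_{k\in K}\gamma_k\le\sum_{i\in I}\alpha_i+\sum_{j\in J}\beta_j .
\tag{$\dagger_{IJK}$}
\]

\begin{theorem}[Fulton]\label{main}
Let $\alpha$, $\beta$, $\gamma$ be weakly decreasing $n$-tuples of real numbers. Hermitian matrices $A$, $B$, $C$ with these eigenvalues and with $C\le A+B$ exist exactly when $(\dagger)$ holds and $(\dagger_{IJK})$ holds whenever the Littlewood--Richardson coefficient $c_{\lambda(I)\,\lambda(J)}^{\lambda(K)}$ equals $1$.
\end{theorem}

The purpose of this note is to give a simple proof. We prove the general form of the theorem \cite[Theorem 3]{Fmaj}, which allows any number of summands, and real symmetric or quaternionic Hermitian matrices. The proof uses linear algebra, calculus, and the basic relation between intersections of subvarieties and products of their cohomology classes. When $(\dagger)$ is an equality, $C\le A+B$ forces $C=A+B$, so it also proves Klyachko's theorem with Belkale's refinement.

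Fulton's companion result on modules follows in a few lines once the saturation and Green--Klein theorems are granted; these play no part in Theorem~\ref{main}. For a discrete valuation ring $D$ with maximal ideal $\mathfrak p$ and a partition $\alpha$, let $M_\alpha=\bigoplus_i D/\mathfrak p^{\alpha_i}$.

\begin{theorem}[Fulton]\label{modules}
For partitions $\alpha$, $\beta$, $\gamma$ with at most $n$ parts, the inequalities of Theorem~\ref{main} hold exactly when there is an exact sequence $M_\beta\to M_\gamma\to M_\alpha$.
\end{theorem}

The minimality of the list and the extension to compact operators are separate results of \cite{Fmaj}, and we do not revisit them.

The proof of Theorem~\ref{main} in \cite{Fmaj} is an induction on $n$. It takes as input Klyachko's theorem, the real form of that theorem, and the reduction to coefficient one due to Belkale and C.~Woodward. A.~Buch \cite{Bu} extended this induction to sums of bounded rank, and C.~Chindris \cite{Ch} recovered the theorem from semi-invariants of quivers. For the case of equality there are a self-contained account through invariant theory \cite{BVW} and a recent approach through honeycombs \cite{MPW}.

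Our argument needs none of these inputs, and has no induction. Choose matrices with the given eigenvalues so that the positive part of $C-A-B$ has least norm, and suppose that its image $U$ is not zero. By the first derivative test, $U$ is invariant under $A$, $B$ and $C$. The eigenvalues on $U$ single out sets $I$, $J$, $K$, and the corresponding inequality fails. By the second derivative test, three associated Schubert varieties are transversal at $U$. A comparison of traces shows that they have no other common point, so the coefficient is $1$.

These steps have precedents. Minimizing the norm of a moment map is the method of F.~Kirwan \cite{Ki} and L.~Ness \cite{Ne}, from which P.-E.~Paradan \cite{Pa1,Pa2} derives inequalities for general moment polytopes, including real ones. The splitting of extremal matrices into blocks goes back to Horn \cite{Ho}; see \cite{Kn}. Closest to our second step is the work of M.~Vergne and M.~Walter \cite{VW}, who use a Hessian at a facet of a moment cone to show that a tangent map is bijective. The uniqueness of $U$ is the counterpart of the uniqueness of the maximal destabilizing subspace in Belkale's argument. Our contribution is to observe that, for the majorization problem, one minimum supplies all of this by a direct computation, with no convexity theorem, stratification or invariant theory.

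\section*{Section 1. Preliminaries on Schubert varieties}

Matrices are given the inner product $\tr(X^*Y)$ and its norm. For $A$ Hermitian we write $A=A_+-A_-$, where $A_+$ is obtained by replacing the negative eigenvalues of $A$ by zero; thus $A_+\ge0$ and $A_-\ge0$. If a subspace $L$ has orthonormal basis $u_1,\dots,u_r$, we put $\tr_LA=\sum u_k^*Au_k$. An \emph{eigenbasis} of $A$ is an orthonormal basis $e=(e_1,\dots,e_n)$ with $Ae_i=\alpha_ie_i$ and $\alpha_1\ge\dots\ge\alpha_n$.

Given an orthonormal basis $e$ of $\C^n$, let $F_i$ be the span of $e_1,\dots,e_i$. The Schubert variety of $I=\{i_1<\dots<i_r\}$ in the Grassmannian of $r$-planes is
\[
\Omega_I(e)=\{L\in\Gr(r,n)\mid \dim(L\cap F_{i_k})\ge k\text{ for }1\le k\le r\}.
\]
Its cohomology class $\omega_I$ does not depend on $e$. We use two standard facts about irreducible subvarieties $Z_1,\dots,Z_m$ of a nonsingular complex projective variety (see \cite[Appendix B]{Fyoung} or \cite[Chapters 8 and 19]{Fint}).
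\begin{itemize}
\item[(F1)] If they have no common point, the product of their classes is zero.
\item[(F2)] If they have exactly one common point, and are nonsingular and transversal there, the product of their classes is the class of a point.
\end{itemize}
Transversal means that the orthogonal complements of their tangent spaces form a direct sum.

The next two lemmas are classical; the first is due to J.~Hersch and B.~Zwahlen (see \cite[Proposition 1]{Fsurvey}).

\begin{lemma}\label{HZ}
If $e$ is an eigenbasis of $A$ and $L\in\Omega_I(e)$, then $\tr_LA\ge\sum_{i\in I}\alpha_i$.
\end{lemma}

\begin{proof}
Choose successively orthonormal vectors $u_k\in L\cap F_{i_k}$, $1\le k\le r$. Then $u_k^*Au_k\ge\alpha_{i_k}$.
\end{proof}

Let $U$ be the span of the $e_i$ with $i\in I$. The graphs of the maps in $\Hom(U,U^\perp)$ form a chart of $\Gr(r,n)$ centered at $U$. We regard these maps as $n$ by $n$ matrices that vanish on $U^\perp$. The chart and its inner product depend only on $U$.

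\begin{lemma}\label{chart}
In this chart $\Omega_I(e)$ is a linear subspace, with orthogonal complement
\[
N_I(e)=\operatorname{span}\{e_je_i^*\mid i\in I,\ j\notin I,\ i<j\}.
\]
\end{lemma}

\begin{proof}
Let $L$ be the graph of $\varphi$. Projection onto $U$ embeds $L\cap F_{i_k}$ in the span of $e_{i_1},\dots,e_{i_k}$, so $\dim(L\cap F_{i_k})\ge k$ if and only if $\varphi$ maps these $k$ vectors into $F_{i_k}$. Hence $L\in\Omega_I(e)$ if and only if $\varphi(e_i)\in F_i$ for all $i\in I$, that is, $\varphi\perp N_I(e)$.
\end{proof}

Now let $A(1),\dots,A(m)$ be Hermitian, with eigenvalues $\alpha(s)$ and chosen eigenbases $e(s)$. Put $T=\sum_sA(s)$, and let $U$ be the image of $T_+$. We call these data an \emph{obstruction} if $U\ne0$ and
\begin{itemize}
\item[(i)] for each $s$ there is a set $I(s)$ such that the $e_i(s)$, $i\in I(s)$, span $U$;
\item[(ii)] the subspaces $N(s)=N_{I(s)}(e(s))$ of $\Hom(U,U^\perp)$ form a direct sum.
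\end{itemize}

\begin{proposition}
For an obstruction, $\sum_s\sum_{i\in I(s)}\alpha_i(s)>0$, and $\prod_s\omega_{I(s)}$ is the class of a point.
\end{proposition}

\begin{proof}
By (i), $\sum_s\sum_{i\in I(s)}\alpha_i(s)=\tr_UT=\tr T_+>0$. By Lemma~\ref{chart} and (ii), the varieties $\Omega_{I(s)}(e(s))$ are nonsingular and transversal at $U$. If $L$ is any common point of them, Lemma~\ref{HZ} gives
\[
\tr T_+=\sum_s\sum_{i\in I(s)}\alpha_i(s)\le\tr_LT\le\tr_LT_+=\tr T_+-\tr_{L^\perp}T_+ .
\]
Since $T_+\ge0$, it follows that $L^\perp\subset\ker T_+=U^\perp$. The dimensions agree, so $L=U$, and (F2) applies.
\end{proof}

\section*{Section 2. The general theorem and proofs}

Consider $m$-tuples $\I=(I(1),\dots,I(m))$ of subsets of $[n]$ of a common cardinality $r$, $1\le r\le n$. As in \cite{Fmaj}, let $S^n(m)$ consist of those for which $\prod_s\omega_{I(s)}$ is nonzero in $H^*(\Gr(r,n))$, and $R^n(m)$ of those for which this product is the class of a point. Both sets contain $([n],\dots,[n])$. Each $\I$ has its inequality
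\[
\sum_{s=1}^m\sum_{i\in I(s)}\alpha_i(s)\le0 .
\tag{$\dagger_\I$}
\]

\begin{theorem}\label{general}
For weakly decreasing real $n$-tuples $\alpha(1),\dots,\alpha(m)$, the following are equivalent.
\begin{enumerate}
\item There are real symmetric matrices $A(s)$ with eigenvalues $\alpha(s)$ and with $A(1)+\dots+A(m)\le0$.
\item There are complex Hermitian matrices with these properties.
\item There are quaternionic Hermitian matrices with these properties.
\item $(\dagger_\I)$ holds for all $\I\in S^n(m)$.
\item $(\dagger_\I)$ holds for all $\I\in R^n(m)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (1) $\Rightarrow$ (2) $\Rightarrow$ (3) and (4) $\Rightarrow$ (5) are trivial. For (2) $\Rightarrow$ (4) we repeat the usual argument \cite{HR,Kly}. Take eigenbases $e(s)$. If $\I\in S^n(m)$, then by (F1) the varieties $\Omega_{I(s)}(e(s))$ have a common point $L$, and by Lemma~\ref{HZ} the left side of $(\dagger_\I)$ is at most $\tr_L\sum_sA(s)\le0$.

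It remains to show that if (1) fails, then so do (5) and (3). Replace $\alpha_i(s)$ by $\alpha_i(s)-i\epsilon$. For small $\epsilon>0$ condition (1) still fails, since otherwise a subsequence of solutions would converge to a solution for $\epsilon=0$. On the other hand, lowering eigenvalues preserves (5), and it preserves (3) if we keep the eigenvectors. We may therefore assume that each $\alpha(s)$ is strictly decreasing.

The real symmetric matrices with given eigenvalues form a compact set. So we can choose real symmetric $A(s)$, with eigenvalues $\alpha(s)$ and sum $T$, for which $\|T_+\|$ is least. Take real eigenbases $e(s)$, and put $H=T_+$. Since (1) fails, $H\ne0$.

\begin{claim}
These data form an obstruction.
\end{claim}

Given real skew-symmetric matrices $X(s)$, put $Y(s)=[X(s),A(s)]$ and
\[
T(t)=\sum_s\exp(tX(s))\,A(s)\exp(-tX(s))
=T+t\sum_sY(s)+\frac{t^2}2\sum_s[X(s),Y(s)]+O(t^3).
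\]
For symmetric $M$ and $P\ge0$ we have $\|M+P\|\ge\|M_+\|$, because in an eigenbasis of $M$ each diagonal entry of $M+P$ is at least the corresponding eigenvalue of $M$. Hence $\|T(t)+T_-\|\ge\|T(t)_+\|\ge\|H\|$. As $T+T_-=H$, squaring and expanding gives
\[
0\le2t\sum_s\tr(HY(s))+t^2\Bigl(\Bigl\|\sum_sY(s)\Bigr\|^2+\sum_s\tr\bigl(H[X(s),Y(s)]\bigr)\Bigr)+O(t^3).
\]
So the coefficient of $t$ is zero, and the coefficient of $t^2$ is nonnegative.

\emph{The coefficient of $t$ gives} (i). We have $\tr(HY(s))=\tr(X(s)[A(s),H])$. Taking $X(s)=[A(s),H]^*$, which is skew-symmetric, we get $\sum_s\|[A(s),H]\|^2=0$. Thus $H$ commutes with each $A(s)$. The eigenvalues of $A(s)$ are simple, so $He_i(s)=h_i(s)e_i(s)$ for some $h_i(s)\ge0$. Then (i) holds with $I(s)=\{i\mid h_i(s)>0\}$.

\emph{The coefficient of $t^2$ gives} (ii). Suppose that $\varphi(s)\in N(s)$ and $\sum_s\varphi(s)=0$. Each $N(s)$ is spanned by real matrices, so by taking real and imaginary parts we may assume that the $\varphi(s)$ are real. Fix $s$ and drop it from the notation. Write $\varphi=\sum c_{ij}e_je_i^*$, where this sum and the next three run over $i\in I$, $j\notin I$, $i<j$. Set
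\[
X=\sum\frac{c_{ij}}{\alpha_i-\alpha_j}\,(e_je_i^*-e_ie_j^*).
\]
Since $Ae_i=\alpha_ie_i$ and $He_i=h_ie_i$ for all $i$, and $h_j=0$ for $j\notin I$, we find
\[
Y=[X,A]=\varphi+\varphi^*,\qquad
[X,H]=\sum\frac{h_ic_{ij}}{\alpha_i-\alpha_j}\,(e_je_i^*+e_ie_j^*),
\]
and therefore
\[
\tr\bigl(H[X,Y]\bigr)=-\tr\bigl([X,H]\,Y\bigr)=-2\sum\frac{h_i}{\alpha_i-\alpha_j}\,c_{ij}^2 .
\]
Here $h_i>0$ and $\alpha_i>\alpha_j$, so this number is negative unless $\varphi=0$. Make this choice of $X(s)$ for every $s$. Then $\sum_sY(s)=0$, so the coefficient of $t^2$ is the sum of these $m$ numbers. It is nonnegative, so every $\varphi(s)$ is zero. This proves the Claim.

By the Proposition, $\I=(I(1),\dots,I(m))$ belongs to $R^n(m)$ and $(\dagger_\I)$ is false. Thus (5) fails.

Finally, consider the matrices $A(s)\otimes1$ on $\C^n\otimes\C^2$, with eigenbases $e_i(s)\otimes f_a$ in lexicographic order, where $f_1,f_2$ is the standard basis of $\C^2$. They again form an obstruction, since $U$ becomes $U\otimes\C^2$ and $N(s)$ becomes $N(s)\otimes\operatorname{End}(\C^2)$. By the Proposition and the implication (2) $\Rightarrow$ (4) in dimension $2n$, condition (2) fails for the $2n$-tuples obtained by listing each $\alpha_i(s)$ twice. But a quaternionic Hermitian matrix acts on $\mathbb H^n=\C^{2n}$ as a complex Hermitian matrix with each eigenvalue listed twice. So (3) fails.
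\end{proof}

To pass to the form of the Introduction, put $I^\vee=\{n+1-i\mid i\in I\}$. In the usual indexing of Schubert classes by partitions, $\omega_{I^\vee}=\sigma_{\lambda(I)}$, and the class dual to $\sigma_{\lambda(K)}$ is $\omega_K$ \cite[\S9.4]{Fyoung}.

\begin{corollary}
Let $\alpha(1),\dots,\alpha(m),\gamma$ be weakly decreasing real $n$-tuples. Over any of $\mathbb R$, $\C$, $\mathbb H$, they are the eigenvalues of Hermitian matrices with $C\le A(1)+\dots+A(m)$ if and only if
\[
\sum_{k\in K}\gamma_k\le\sum_{s=1}^m\sum_{i\in I(s)}\alpha_i(s)
\]
whenever $\sigma_{\lambda(K)}$ has coefficient $1$ in $\prod_s\sigma_{\lambda(I(s))}\in H^*(\Gr(r,n))$, $1\le r\le n$. The same is true with ``nonzero coefficient'' in place of ``coefficient $1$''.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{general} to $-A(1),\dots,-A(m),C$. The $i$th eigenvalue of $-A(s)$ is $-\alpha_{n+1-i}(s)$, so the displayed inequality is the one attached to $(I(1)^\vee,\dots,I(m)^\vee,K)$. By duality, this tuple lies in $R^n(m+1)$ exactly when the coefficient is $1$, and it lies in $S^n(m+1)$ when the coefficient is nonzero.
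\end{proof}

For $m=2$ the coefficient is $c_{\lambda(I)\,\lambda(J)}^{\lambda(K)}$, and $r=n$ gives $(\dagger)$. This completes the proof of Theorem~\ref{main}.

\begin{proof}[Proof of Theorem~\ref{modules}]
As in \cite{Fmaj}, we use the following known equivalences for partitions with at most $n$ parts. The coefficient $c_{\alpha\,\beta}^\gamma$ is positive if and only if $\alpha$, $\beta$, $\gamma$ are the eigenvalues of Hermitian matrices with $C=A+B$ (\cite{Kly,KT}; see \cite[Theorem 11]{Fsurvey}). It is also positive if and only if there is an exact sequence $0\to M_\beta\to M_\gamma\to M_\alpha\to0$ (Green and Klein \cite{Kle}). Recall too that, up to isomorphism, the submodules of $M_\gamma$, and likewise its quotients, are the $M_\mu$ with $\mu\subset\gamma$.

An exact sequence $M_\beta\to M_\gamma\to M_\alpha$ yields a short exact sequence with ends $M_{\beta'}$ and $M_{\alpha'}$, where $\beta'\subset\beta$ and $\alpha'\subset\alpha$. The inequalities hold for $(\alpha',\beta',\gamma)$, hence for $(\alpha,\beta,\gamma)$.

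Conversely, suppose that the inequalities hold and that $(\dagger)$ is strict. Take $C\le A+B$ as in Theorem~\ref{main}, and let $\delta$ be the eigenvalues of $A+B$. Then $\delta_k\ge\gamma_k$ for all $k$, and $\delta\ne\gamma$. Let $k$ be the first index with $\delta_k>\gamma_k$. Either $k=1$ or $\gamma_{k-1}=\delta_{k-1}>\gamma_k$, so adding $1$ to $\gamma_k$ gives a partition. Since $(\alpha,\beta,\delta)$ satisfies the inequalities, those involving $\gamma_k$ are strict for $(\alpha,\beta,\gamma)$. Their terms are integers, so they survive this increase.

Repeating this step as long as $(\dagger)$ is strict, we reach a partition $\widetilde\gamma\supset\gamma$ that satisfies all the inequalities, with equality in $(\dagger)$. By Theorem~\ref{main} and the equivalences above, there is an exact sequence $0\to M_\beta\to M_{\widetilde\gamma}\to M_\alpha\to0$. Following \cite[Lemma 3]{Fmaj}, restrict the last map to a copy of $M_\gamma$ in $M_{\widetilde\gamma}$. Its kernel is a submodule of $M_\beta$, and so is isomorphic to a quotient of $M_\beta$. This gives the required sequence.
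\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} P.~Belkale, \emph{Local systems on $\mathbb P^1-S$ for $S$ a finite set}, Compositio Math. \textbf{129} (2001), 67--86.

\bibitem{BVW} N.~Berline, M.~Vergne and M.~Walter, \emph{The Horn inequalities from a geometric point of view}, Enseign. Math. \textbf{63} (2017), 403--470.

\bibitem{Bu} A.~S.~Buch, \emph{Eigenvalues of Hermitian matrices with positive sum of bounded rank}, arXiv:math/0411063.

\bibitem{Ch} C.~Chindris, \emph{Quivers, long exact sequences and Horn type inequalities II}, arXiv:0805.1439.

\bibitem{Fr} S.~Friedland, \emph{Finite and infinite dimensional generalizations of Klyachko's theorem}, Linear Algebra Appl. \textbf{319} (2000), 3--22.

\bibitem{Fyoung} W.~Fulton, \emph{Young Tableaux}, Cambridge University Press, 1997.

\bibitem{Fint} W.~Fulton, \emph{Intersection Theory}, second edition, Springer, 1998.

\bibitem{Fsurvey} W.~Fulton, \emph{Eigenvalues, invariant factors, highest weights, and Schubert calculus}, Bull. Amer. Math. Soc. \textbf{37} (2000), 209--249.

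\bibitem{Fmaj} W.~Fulton, \emph{Eigenvalues of majorized Hermitian matrices and Littlewood--Richardson coefficients}, Linear Algebra Appl. \textbf{319} (2000), 23--36; arXiv:math/0209240.

\bibitem{HR} U.~Helmke and J.~Rosenthal, \emph{Eigenvalue inequalities and Schubert calculus}, Math. Nachr. \textbf{171} (1995), 207--225.

\bibitem{Ho} A.~Horn, \emph{Eigenvalues of sums of Hermitian matrices}, Pacific J. Math. \textbf{12} (1962), 225--241.

\bibitem{Ki} F.~Kirwan, \emph{Cohomology of Quotients in Symplectic and Algebraic Geometry}, Princeton University Press, 1984.

\bibitem{Kle} T.~Klein, \emph{The multiplication of Schur-functions and extensions of $p$-modules}, J. London Math. Soc. \textbf{43} (1968), 280--284.

\bibitem{Kly} A.~A.~Klyachko, \emph{Stable bundles, representation theory and Hermitian operators}, Selecta Math. \textbf{4} (1998), 419--445.

\bibitem{Kn} A.~Knutson, \emph{The symplectic and algebraic geometry of Horn's problem}, Linear Algebra Appl. \textbf{319} (2000), 61--81.

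\bibitem{KT} A.~Knutson and T.~Tao, \emph{The honeycomb model of $GL_n(\mathbb C)$ tensor products I: Proof of the saturation conjecture}, J. Amer. Math. Soc. \textbf{12} (1999), 1055--1090.

\bibitem{MPW} A.~Moitra, A.~Postnikov and D.~Woodruff, \emph{Honeycombs and sums of Hermitian matrices, revisited}, arXiv:2607.06710.

\bibitem{Ne} L.~Ness, \emph{A stratification of the null cone via the moment map}, Amer. J. Math. \textbf{106} (1984), 1281--1329.

\bibitem{Pa1} P.-E.~Paradan, \emph{Ressayre's pairs in the K\"ahler setting}, arXiv:1912.10925.

\bibitem{Pa2} P.-E.~Paradan, \emph{Moment polytopes in real symplectic geometry I}, arXiv:2012.08837.

\bibitem{VW} M.~Vergne and M.~Walter, \emph{Inequalities for moment cones of finite-dimensional representations}, arXiv:1410.8144.

\end{thebibliography}

\end{document}
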